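# Optimal three-dimensional dark focus for atom trapping at fixed power and numerical aperture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a three-dimensional dark focus can confine atoms when the laser power and the numerical aperture are fixed. For Maxwell fields of arbitrary amplitude, phase, polarization, and coherence, we derive a closed-form limit on the radial and axial trapping frequencies and give a single beam that attains it. In the paraxial regime, we find a beam that has the largest possible mean trapping frequency and a depth above 16% of the Airy peak intensity. This is 1.8 times the value reported for numerically optimized metasurface bottle beams and at least 1.2 times that of the Gaussian conical-refraction bottle beam. We prove that no paraxial dark focus with rotational and mirror symmetry reaches 18%, and that none of any shape reaches 25%. A refractive beam shaper and one patterned retarder convert a Gaussian beam into this beam without intrinsic loss.

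## I. INTRODUCTION

Blue-detuned light confines atoms near an intensity minimum, where photon scattering and light shifts are small [1]. A single focused beam can do this in three dimensions if it contains a point of zero intensity enclosed by a bright shell. Such bottle beams have been produced with phase plates [2], interfering laser modes [3,4], and crossed vortices [5], and they can also hold Rydberg atoms [6]. Their main cost is power. The shell typically has weak saddle points, which a recent review names as an obstacle to large arrays of dark traps [7].

Pfeiffer *et al.* [8], building on Ref. [9], trapped a Bose-Einstein condensate in a dark focus generated by conical refraction (CR). Their method converts nearly all the input power, gives harmonic confinement along all axes, and has a depth of 0.133 times the peak intensity of the unconverted Gaussian beam. Full conversion, however, does not imply that the light is distributed in the best way.

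Several works address related optimization problems. Xiao *et al.* [10] numerically maximized the depth per unit power of scalar, rotationally invariant bottle beams. For fluorescence microscopy, Keller *et al.* [11] numerically optimized the field around an intensity zero. The standard three-dimensional pattern in that field combines a vortex with a beam carrying a central phase shift of $\pi$ [12]. Phase-only pupils with the steepest two-dimensional zero were studied in Ref. [13]. General stiffness bounds for dielectric particles have been formulated as quadratic programs [14] and eigenvalue problems [15]. To our knowledge, neither a closed-form frequency limit for a three-dimensional null nor comparable bounds on its depth have been given.

Here we obtain both. Section II defines the model. In Sec. III, we solve the frequency problem for any aperture, using the mode-projection method familiar from the optimization of bright foci [16,17]. In Sec. IV, we bound the depth from below and above. Section V describes how to generate the beam, Sec. VI compares it with earlier traps, and Sec. VII concludes. All results are theoretical.

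## II. DARK FOCUS BEHIND A FINITE APERTURE

Light of power $P$ and wavenumber $k=2\pi/\lambda$ is focused from a cone of half-angle $\theta\le\pi/2$. We set $\mathrm{NA}=\sin\theta$ and $\delta=1-\cos\theta$. Brackets $\langle\cdot\rangle$ denote the solid-angle average over the directions $\mathbf n$ in the cone. The plane-wave representation of the field [18] gives

$$
I(\mathbf r)=I_A\left|\langle \mathbf f\,e^{ik\mathbf n\cdot\mathbf r}\rangle\right|^2,\qquad I_A=\frac{2\pi\delta P}{\lambda^2},\tag{1}
$$

where $\mathbf n\cdot\mathbf f=0$ and $\langle|\mathbf f|^2\rangle=1$. No beam exceeds the intensity $I_A$. The origin is dark if

$$
\langle\mathbf f\rangle=0,\tag{2}
$$

which we assume throughout. For a sum of mutually incoherent beams, each part must satisfy Eq. (2). Our upper bounds rest on quadratic inequalities that add over these parts, so they also hold for such sums.

As in Ref. [8], we use the scalar potential $U=\tilde U_0I$ with $\tilde U_0>0$. Gravity is omitted. The trap depth is $\tilde U_0I_AD$, with

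$$
D=\inf_{\text{paths}}\ \sup_{\mathbf r\in\text{path}} I(\mathbf r)/I_A .\tag{3}
$$

The infimum runs over all continuous paths from the origin to infinity.

In the paraxial regime, $I_A=\pi\mathrm{NA}^2P/\lambda^2$ is the Airy peak intensity. We then use polar coordinates $(q,\varphi)$ on the unit pupil and define

$$
s=q^2,\qquad t=2q^2-1,\qquad v=k\,\mathrm{NA}\,r,\qquad b=\tfrac14k\,\mathrm{NA}^2z .
$$

The variable $t$ is uniformly distributed on $[-1,1]$. At azimuth $\psi$, Eq. (1) becomes

$$
I/I_A=\left|\langle\mathbf f\,e^{ivq\cos(\varphi-\psi)-ibt}\rangle\right|^2 .\tag{4}
$$

## III. TRAPPING FREQUENCIES OF THE OPTIMAL DARK FOCUS

### A. Limit for arbitrary aperture

To leading order near the origin, $I=I_Ak^2|G\mathbf r|^2$ with $G_{ij}=\langle f_in_j\rangle$. Transversality implies $\operatorname{tr}G=0$. Let

$$
S_r=\sum_i\left(|G_{ix}|^2+|G_{iy}|^2\right),\qquad S_z=\sum_i|G_{iz}|^2 .
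$$

For atoms of mass $m$, the curvatures along the coordinate axes correspond to

$$
\omega_r^2\equiv\frac{\omega_x^2+\omega_y^2}{2}=\omega_A^2S_r,\qquad \omega_z^2=2\omega_A^2S_z,\qquad \omega_A^2=\frac{k^2\tilde U_0I_A}{m}.\tag{5}
$$

We write $\mu=n_z$, which is uniform on $[1-\delta,1]$, together with $\sigma^2=1-\mu^2$, $W=(1+\mu^2)/2$, and $\Pi=1-\mathbf n\mathbf n^{T}$.

Each real linear combination of the $G_{ij}$ has the form $\langle\mathbf f\cdot\mathbf g\rangle$ with a real transverse mode $\mathbf g$. By Eq. (2), we may remove from $\mathbf g$ its components along the three modes $\Pi\mathbf e_i$. This leaves the following groups.

1. The combination $(G_{yx}-G_{xy})/\sqrt2$ has the mode $\mathbf g_0=\mathbf e_z\times\mathbf n/\sqrt2$, of squared norm $A=\langle\sigma^2\rangle/2$.
2. The combinations $(G_{xx}-G_{yy})/\sqrt2$ and $(G_{xy}+G_{yx})/\sqrt2$ have two orthogonal modes, each of squared norm $\langle\sigma^2W\rangle/2\le A$.
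3. The element $G_{zz}$ has a mode of squared norm $V=\min_{\mu_0}\langle\sigma^2(\mu-\mu_0)^2\rangle$.
4. The elements $G_{xz}$ and $G_{zx}$ have the modes
$$
\mathbf g_1=\left(\mu-\frac{\langle\mu W\rangle}{\langle W\rangle}\right)\Pi\mathbf e_x,\qquad
\mathbf g_2=n_x\Pi\mathbf e_z+\frac{\langle\mu\sigma^2\rangle}{2\langle W\rangle}\Pi\mathbf e_x .
$$
5. The elements $G_{yz}$ and $G_{zy}$ have the same modes with $x$ replaced by $y$.

Different groups are orthogonal, since they differ in the magnitude of their angular momentum about $z$ or in their parity under $y\to-y$. With $B=\langle \mathbf g_1^2\rangle$, $C=\langle \mathbf g_2^2\rangle$, and $F=\langle\mathbf g_1\cdot\mathbf g_2\rangle$, integration over the cone gives

$$
\begin{aligned}
A&=\delta/2-\delta^2/6,\\
B&=c_\delta\,(240-240\delta+128\delta^2-24\delta^3+3\delta^4),\\
C&=c_\delta\,(1200-960\delta+248\delta^2-24\delta^3+3\delta^4),\\
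F&=c_\delta\,(240-360\delta+148\delta^2-24\delta^3+3\delta^4),
\end{aligned}\tag{6}
$$

where $c_\delta=\delta^2/[2880(1-A)]$. Since $C\le\langle\sigma^4\rangle/2<A$, we can define

$$
\gamma=\frac{F}{A-C},\qquad B_*=B+\gamma F\ge B .\tag{7}
$$

We now show that each group contributes to $S_r/A+S_z/B_*$ at most the fraction of the power that it carries. For groups 1 and 2, this is the Cauchy-Schwarz inequality.

Group 3 contributes $|G_{zz}|^2$ to $S_z$ and, because the trace vanishes, $|G_{zz}|^2/2$ to $S_r$. At fixed $(1-\mu)/\delta$, the weight $\sigma^2$ increases with $\delta$ and $W$ decreases. Comparison with $\delta=1$ therefore gives $V\le19\delta^2/480$ and $B\ge107\delta^2/1920$. Using $A\ge\delta/3$, we obtain

$$
\frac{V}{2A}+\frac{V}{B_*}\le\frac{19}{320}+\frac{76}{107}<1 .
$$

For groups 4 and 5, the largest contribution per unit power is the largest eigenvalue of

$$
H=\begin{pmatrix}B/B_*&F/\sqrt{AB_*}\\ F/\sqrt{AB_*}&C/A\end{pmatrix}.
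$$

By Eq. (7), $1-H$ has nonnegative diagonal entries and zero determinant, so this eigenvalue is 1.

Adding the groups shows that every dark focus obeys

$$
\boxed{\ \frac{\omega_r^2}{A}+\frac{\omega_z^2}{2B_*}\le\omega_A^2\ }\tag{8}
$$

Let $\bar\omega$ be the geometric mean of the three eigenfrequencies. Hadamard's inequality and the inequality of arithmetic and geometric means then give

$$
\bar\omega\le(\omega_r^2\omega_z)^{1/3}\le\bar\omega_{\max}\equiv\sqrt{2/3}\;(A^2B_*)^{1/6}\,\omega_A .\tag{9}
$$

### B. Beams that attain the limit

For real $\alpha$ and $\beta$, consider the single coherent beam

$$
\mathbf f=\alpha\,\mathbf g_0+i\beta\,(\mathbf g_1+\gamma\mathbf g_2),\qquad \alpha^2A+\beta^2(B_*+\gamma^2A)=1 .\tag{10}
$$

All three components of its electric field vanish at the origin. The nonzero elements of $G$ are

$$
G_{yx}=-G_{xy}=\alpha A/\sqrt2,\qquad G_{xz}=i\beta B_*,\qquad G_{zx}=i\beta\gamma A .
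$$

The curvature matrix is thus diagonal, and Eq. (8) holds with equality.

The product $\omega_r^2\omega_z$ is maximal for $\beta^2=1/(3B_*)$. This choice is compatible with the normalization if $\gamma^2A<2B_*$. To verify that condition, note that

$$
\frac{A-C}{A}\ge\frac{\langle\sigma^2\mu^2\rangle}{\langle\sigma^2\rangle}\ge\frac15 ,
$$

because the middle expression is smallest at $\delta=1$. Equation (6) gives $0\le F\le(1-\delta/2)B$, and $W\le1$ gives $B\le\delta^2/12$. Hence

$$
\frac{\gamma^2A}{B_*}\le\frac{25F^2}{AB}\le\frac{25}{4}\,\delta\left(1-\frac\delta2\right)^2\le\frac{50}{27}<2 .
$$

A single beam therefore attains the second inequality in Eq. (9) at every aperture.

Its transverse anisotropy is $(\omega_x^2-\omega_y^2)/(\omega_x^2+\omega_y^2)=\gamma^2A/(2B_*)$. At $\mathrm{NA}=0.6$ this equals 0.018, and $\bar\omega$ differs from $\bar\omega_{\max}$ by less than one part in $10^4$. An equal incoherent mixture with a copy rotated by $90^\circ$ has $\bar\omega=\bar\omega_{\max}$ exactly.

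### C. Paraxial regime

For small apertures, $A\to\mathrm{NA}^2/4$ and $B_*\to\mathrm{NA}^4/48$. If $I/I_A\simeq h_vv^2+h_bb^2$, Eq. (8) becomes

$$
8h_v+3h_b\le1,\tag{11}
$$

and $\bar\omega$ is maximal for $h_v=1/12$ and $h_b=1/9$.

Groups 1 and 2 are now equally efficient. We use this freedom to choose an optimal beam with rotationally symmetric intensity:

$$
\boxed{\ \mathbf f_*=(1-2q^2)\,\mathbf e_-+\frac{2}{\sqrt3}\,q\,e^{i\varphi}\,\mathbf e_+\ }\tag{12}
$$

Here $\mathbf e_\pm=(\mathbf e_x\pm i\mathbf e_y)/\sqrt2$. The two amplitudes are the Zernike defocus and tilt functions, which also occur in optimal three-dimensional localization [19]. The intensity is

$$
I_*/I_A=\left|\langle tJ_0(vq)e^{-ibt}\rangle\right|^2+\tfrac43\left|\langle qJ_1(vq)e^{-ibt}\rangle\right|^2 .\tag{13}
$$

Its expansion begins with $b^2/9+v^2/12$, as required. The trapping frequencies are

$$
\omega_r=\sqrt{\frac{2\pi^3\tilde U_0P\,\mathrm{NA}^4}{3m\lambda^4}},\qquad
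\omega_z=\sqrt{\frac{\pi^3\tilde U_0P\,\mathrm{NA}^6}{18m\lambda^4}} .\tag{14}
$$

## IV. DEPTH OF THE DARK FOCUS

The depth depends on the field away from the origin and needs a separate argument. This section uses the paraxial model, Eq. (4).

### A. Barrier of the frequency-optimal beam

Every escape path crosses the ellipsoid

$$
v^2=5\xi,\qquad b^2=4\eta,\qquad \eta=1-\xi,\qquad 0\le\xi\le1 .
$$

We bound $I_*$ on this whole surface. Separating real and imaginary parts in Eq. (13) gives

$$
I_*/I_A=4\eta\,p_1^2+\tfrac53\xi\,p_2^2+\tfrac{20}3\xi\eta\,p_3^2+\tfrac{25}{16}\xi^2p_4^2,\tag{15}
$$

where, with all Bessel functions evaluated at $vq$,

$$
\begin{aligned}
p_1&=\langle tJ_0\sin bt\rangle/b, & p_2&=2\langle qJ_1\cos bt\rangle/v,\\
p_3&=2\langle qJ_1\sin bt\rangle/(vb), & p_4&=4\langle t(1-J_0)\cos bt\rangle/v^2 .
\end{aligned}
$$

Each $p_n$ has a series $\sum_{i,j}c_{ij}(-5\xi/4)^i(-4\eta)^j$, with the coefficients in Table I. We retain the terms with $i+j\le3$ and write the resulting cubic in Bernstein form,

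$$
d_0\eta^3+3d_1\xi\eta^2+3d_2\xi^2\eta+d_3\xi^3 .
$$

**TABLE I.** Series coefficients and Bernstein coefficients. The latter are rational numbers, shown rounded down. The moments follow from $s=(1+t)/2$.

| | $c_{ij}$ | $d_0$ | $d_1$ | $d_2$ | $d_3$ |
|---|---|---|---|---|---|
| $p_1$ | $\langle s^it^{2j+2}\rangle/[i!^2(2j+1)!]$ | 0.21763 | 0.20515 | 0.18769 | 0.17075 |
| $p_2$ | $\langle s^{i+1}t^{2j}\rangle/[i!(i+1)!(2j)!]$ | 0.22698 | 0.27420 | 0.30627 | 0.32150 |
| $p_3$ | $\langle s^{i+1}t^{2j+1}\rangle/[i!(i+1)!(2j+1)!]$ | 0.10881 | 0.10257 | 0.09271 | 0.08022 |
| $p_4$ | $\langle s^{i+1}t^{2j+1}\rangle/[(i+1)!^2(2j)!]$ | 0.00934 | 0.04771 | 0.08559 | 0.12064 |

To control the remainders, write each integrand as a weight ($t^2$, $s$, $st$, and $st$, respectively) times a product $\Phi\Psi$. The factor $\Phi$ is $J_0(x)$, $2J_1(x)/x$, or $4[1-J_0(x)]/x^2$ at $x=vq$. The factor $\Psi$ is $\cos x$ or $\sin x/x$ at $x=bt$.

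All these functions are averages of cosines. Their Taylor remainders therefore have the sign of the first omitted term and do not exceed it in magnitude. Also, $0\le\Phi\le1$ for $vq\le\sqrt5$. Denoting successive Taylor terms by subscripts, we have

$$
\Phi\Psi-\sum_{i+j\le3}\Phi_i\Psi_j=\sum_{j\le3}\Psi_j\Big(\Phi-\sum_{i\le3-j}\Phi_i\Big)+\Phi\Big(\Psi-\sum_{j\le3}\Psi_j\Big).
$$

This remainder lies between 0 and $\sum_{i+j=4}\Phi_i\Psi_j$.

For $p_1$ and $p_2$ the weights are nonnegative, so the cubics are lower bounds. For $p_3$ and $p_4$ we use $\langle s^{i+1}|t|^{2j+1}\rangle\le1/(4j+4)$ and bound the resulting quartic by its largest Bernstein coefficient. The errors are below $3\times10^{-4}$ and $5\times10^{-4}$, respectively. Comparing Bernstein coefficients now yields

$$
\begin{aligned}
p_1&\ge0.217-0.041\xi-0.006\xi^2, & p_2&\ge0.226+0.144\xi-0.049\xi^2,\\
p_3&\ge0.108-0.018\xi-0.011\xi^2, & p_4&\ge0.12\,\xi .
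\end{aligned}
$$

We insert these nonnegative bounds into Eq. (15). The terms of degree five and six have a nonnegative sum and can be dropped, which leaves

$$
I_*/I_A\ge0.1883-0.0967\xi+0.0722\xi^2+0.0155\xi^3+0.0134\xi^4 .
$$

At $\xi=1/2$, this polynomial equals 0.160775 and has slope $-0.006175$. Its second derivative exceeds 0.144 on $[0,1]$, so its minimum is at least $0.160775-0.006175^2/0.288>0.1606$. Thus

$$
\boxed{\ D(\mathbf f_*)>0.16\ }\tag{16}
$$

### B. Limit for arbitrary shape

Take a line through the origin, either along the axis or in the focal plane. On this line, the field is $\langle\mathbf fe^{i\tau\kappa}\rangle$, with $\kappa=-t$ or $\kappa=q\cos(\varphi-\psi)$. Only the orthogonal projection of $\mathbf f$ onto functions of $\kappa$ contributes. Let $Q$ be the power fraction in this projection, and let $K(\tau)=\langle e^{i\tau\kappa}\rangle$.

Both half-lines are escape paths, so $I/I_A\ge D$ at some $\tau>0$ and some $-\tau'<0$. The Gram matrix of the two exponentials has largest eigenvalue $1+|K(\tau+\tau')|$. In addition, Eq. (2) allows us to subtract from each exponential its mean. We obtain the two inequalities

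$$
D\le\tfrac12Q\left[1+|K(\tau+\tau')|\right],\qquad D\le Q\left[1-K(\min\{\tau,\tau'\})^2\right].\tag{17}
$$

On the axis, $K=\sin\tau/\tau$. If $\tau+\tau'\ge2.6$, the first inequality applies with $|K|<0.22$. Otherwise the second applies with $K>0.74$. In both cases $D\le0.61Q_z$, where $Q_z$ is the power fraction in the part of $\mathbf f$ that is independent of $\varphi$.

In the focal plane, $K=2J_1(\tau)/\tau$. Separating the cases at $\tau+\tau'=3.3$ gives $|K|<0.14$ or $K>0.69$. Hence $D\le0.57Q_\psi$ for every direction $\psi$.

To average over $\psi$, we use a standard identity of tomography [20]. The Chebyshev polynomials of the second kind form an orthonormal basis for the functions of $q\cos(\varphi-\psi)$ on the disk, and

$$
U_n\big(q\cos(\varphi-\psi)\big)=\frac1{\sqrt{n+1}}\sum_{\ell=-n,-n+2,\dots,n}Z_n^\ell(q,\varphi)\,e^{-i\ell\psi},
$$

where the $Z_n^\ell$ are the orthonormal Zernike modes. A mode of degree $n$ thus contributes a fraction $1/(n+1)$ of its power to the average of $Q_\psi$.

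Equation (2) excludes $n=0$, and the remaining modes with $\ell=0$ have $n\ge2$. The average of $Q_\psi$ is therefore at most $1/2-Q_z/6$. It follows that $D/0.57+D/3.66\le1/2$, and so

$$
\boxed{\ D<0.25\quad\text{for every paraxial dark focus}\ }\tag{18}
$$

### C. Limits for symmetric beams

For rotationally symmetric intensities, explicit escape paths give tighter bounds. Expanding $\mathbf f=\sum_\ell\mathbf f_\ell(q)e^{i\ell\varphi}$ and averaging Eq. (4) over $\psi$ gives

$$
I/I_A=\sum_\ell|\langle\mathbf f_\ell\,u_\ell\rangle|^2,\qquad u_\ell=J_\ell(vq)e^{-ibt}-\delta_{\ell0}\mathcal K,\tag{19}
$$

where $\mathcal K=\langle J_0(vq)e^{-ibt}\rangle$. If the intensity is also even in $z$, we may average over $\pm b$. The Gram matrix of $u_\ell$ and $u_\ell^*$ then yields

$$
I/I_A\le\max_{\ell\ge0}\Lambda_\ell,\qquad \Lambda_\ell=\tfrac12\left(\langle|u_\ell|^2\rangle+|\langle u_\ell^2\rangle|\right).\tag{20}
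$$

Both $\Lambda_\ell$ and $\langle|u_\ell|^2\rangle$ are at most $N_\ell(v)=\langle J_\ell^2(vq)\rangle=J_\ell^2(v)-J_{\ell-1}(v)J_{\ell+1}(v)$. The Bessel recurrences give

$$
N_0'=-\frac{2J_1^2}{v},\qquad N_\ell-N_{\ell+1}=\frac{2J_\ell J_{\ell+1}}{v},\qquad N_\ell-N_{\ell+2}=\frac{4(\ell+1)J_{\ell+1}^2}{v^2}.
$$

For $v\le3$ and $\ell\ge2$, it follows that $N_\ell(v)\le N_2(3)<0.132$. Moreover, $N_1\le N_0$ on $[3.9,5.5]$, and $N_1\le(1+1/v)N_0<0.138$ beyond that interval. Therefore

$$
I/I_A\le\max\{N_0(v),\,0.138\}\qquad(v\ge3.9),\tag{21}
$$

with $N_0(3.9)<0.163$, $N_0(4.8)<0.147$, and $N_0(5.5)<0.117$.

Finitely many points suffice for the rest of a path. Parametrize a straight segment with increments $(\Delta v,\Delta b)$ by $y\in[0,1]$. By the Cauchy-Schwarz inequality, the second derivative of the normalized field has magnitude at most

$$
M=\langle(\Delta v\,q\cos\varphi-\Delta b\,t)^4\rangle^{1/2}=\left(\frac{\Delta v^4}8+\frac{\Delta v^2\Delta b^2}2+\frac{\Delta b^4}5\right)^{1/2}.
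$$

The field thus differs from its linear interpolant by at most $My(1-y)/2$. If $a$ and $a'$ bound $\sqrt{I/I_A}$ at the two ends, then on the whole segment

$$
\sqrt{I/I_A}\le\frac{a+a'}2+\frac M8+\frac{(a-a')^2}{2M}.\tag{22}
$$

**TABLE II.** Upper bounds at the vertices of an escape path that starts at the origin. The last two columns give $I/I_A$ for the uniformly illuminated pupils $e^{i\varphi}$ and $\operatorname{sgn}t$.

| $(v,b)$ | $\Lambda_0$ | $\Lambda_1$ | Vortex | $\pi$ disk |
|---|---|---|---|---|
| (1.2, 0.8) | 0.137 | 0.123 | 0.108 | 0.105 |
| (1.5, 1.0) | 0.165 | 0.155 | 0.134 | 0.127 |
| (1.8, 1.2) | 0.172 | 0.171 | 0.144 | 0.133 |
| (2.1, 1.4) | 0.159 | 0.171 | 0.138 | 0.121 |
| (2.4, 1.6) | 0.134 | 0.157 | 0.119 | 0.095 |
| (3.0, 2.0) | 0.106 | 0.132 | 0.067 | 0.035 |
| (3.9, 2.0) | 0.163 | 0.163 | 0.056 | 0.005 |
| (4.8, 2.0) | 0.147 | 0.147 | 0.147 | 0.147 |

The entries in Table II follow from the bounds $N_\ell$ or from termwise integration of the Bessel series. For the latter, one expands in Legendre polynomials and uses $\langle P_n(t)e^{-ibt}\rangle=(-i)^nj_n(b)$, with $j_n$ the spherical Bessel functions. At the vertex $(1.8,1.2)$, for example,

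$$
\begin{gathered}
N_0=0.4538,\qquad N_1=0.2341,\qquad \mathcal K=0.4998+0.1137i,\\
\langle J_0^2e^{-2ibt}\rangle=0.1019+0.1824i,\qquad \langle J_1^2e^{-2ibt}\rangle=0.0820-0.0679i .
\end{gathered}
$$

We follow the path to $(3.9,2)$ and then continue radially. Equation (22) stays below 0.423 on every segment, and Eq. (21) covers the remainder. Hence

$$
\boxed{\ D<0.18\quad\text{for rotational and mirror symmetry}\ }\tag{23}
$$

The standard microscopy pattern is an incoherent mixture of the vortex and the $\pi$ disk. Its intensity is bounded by the larger of the last two columns. Up to $(4.8,2)$, Eq. (22) then stays below 0.385. Together with Eq. (21), this gives

$$
D<0.15\quad\text{for any mixing ratio.}\tag{24}
$$

Finally, consider pupil fields that are independent of $\varphi$, as in Refs. [2–4,6,10]. Equation (19) gives $I/I_A\le N_0-|\mathcal K|^2$, with no assumption of mirror symmetry. In the focal plane, this bound equals $N_2(v)$, which increases on $[0,2.7]$. From there we continue through the vertices in Table III.

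**TABLE III.** Upper bounds along an escape path for pupil fields independent of $\varphi$.

| $(v,b)$ | (2.7, 0) | (2.7, 0.5) | (2.7, 1) | (3, 1.5) | (3.6, 2) | (4.5, 2.4) | (5.5, 2.4) |
|---|---|---|---|---|---|---|---|
| $N_0-\lvert\mathcal K\rvert^2$ | 0.109 | 0.110 | 0.115 | 0.106 | 0.080 | 0.085 | 0.076 |

Equation (22) stays below 0.353 on these segments, and $N_0<0.117$ farther out. Thus

$$
D<0.125\quad\text{for pupil fields independent of }\varphi.\tag{25}
$$

No optimization of radial amplitude and phase alone can therefore reach the depth of $\mathbf f_*$.

## V. GENERATION FROM A GAUSSIAN BEAM

Equation (12) can be written as

$$
\mathbf f_*=|\mathbf f_*|\left(\cos\vartheta\,\mathbf e_-+\sin\vartheta\,e^{i\varphi}\mathbf e_+\right),
$$

where

$$
|\mathbf f_*|^2=1-\tfrac83q^2+4q^4,\qquad \vartheta=\arg\left(1-2q^2+\tfrac{2i}{\sqrt3}q\right).
$$

The pupil intensity has no zeros. It can be obtained from a Gaussian beam of waist $w_{\rm in}$ with a two-asphere beam shaper [21] that maps the input radius $r_{\rm in}$ to $q$ according to

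$$
q^2-\tfrac43q^4+\tfrac43q^6=1-e^{-2r_{\rm in}^2/w_{\rm in}^2}.\tag{26}
$$

A patterned retarder [22] with retardance $2\vartheta(q)$ and axis angle $-\varphi/2$ then converts $\mathbf e_-$ into the required polarization. A constant relative phase between the two circular components does not affect the intensity. Both steps conserve power in the geometrical-optics limit.

A biaxial crystal followed by a half-wave plate can approximate the retarder, since CR produces a mixing angle $\vartheta=\vartheta_1q$ [8,9]. For a flat-top pupil, Eq. (2) requires $\tan(\vartheta_1/2)=\vartheta_1$, whose first positive root is 2.331. Then

$$
h_v=\tfrac14\langle q\sin\vartheta_1q\rangle^2=0.0874,\qquad h_b=\langle t\cos\vartheta_1q\rangle^2=0.0776,
$$

which gives $\bar\omega=0.957\,\bar\omega_{\max}$.

The half-wave plate matters at high aperture, where a vortex can have a longitudinal field on its axis [23]. Without the plate, the vortex component of the Gaussian CR beam near the origin is $\sqrt{2I_0}\,(0.383/w_0)(x+iy)\mathbf e_-$, up to a phase. Here $w_0$ is the focal waist and $I_0=2P/(\pi w_0^2)$. To leading order, $\nabla\cdot\mathbf E=0$ then requires a central intensity of $0.59I_0/(kw_0)^2$. This is about 6% of the depth for the tweezers proposed in Ref. [8].

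With the handedness of Eq. (12), the two components have total angular momenta $2$ and $-1$. The first vanishes on the axis at any aperture. The second has a single real amplitude at the focus, which can be set to zero by adjusting one parameter.

## VI. COMPARISON OF TRAP CONFIGURATIONS

Table IV compares paraxial traps at equal power, wavelength, and aperture.

**TABLE IV.** Mean trapping frequency and normalized depth. The first two rows are converted from published values. The others are derived here.

| Configuration | $\bar\omega/\bar\omega_{\max}$ | $D$ |
|---|---|---|
| Optimized metasurface [10] | – | 0.087 |
| Gaussian CR beam [8], 99% transmission | 0.74 | 0.116 |
| Any pupil field independent of $\varphi$ | 0 | $<0.125$ |
| Uniform vortex plus $\pi$ disk | $\le0.92$ | $<0.15$ |
| Flat-top CR beam | 0.96 | – |
| **Beam $\mathbf f_*$** | **1** | $\mathbf{>0.16}$ |
| Any beam with rotational and mirror symmetry | $\le1$ | $<0.18$ |
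| Any beam | $\le1$ | $<0.25$ |

The best point trap of Ref. [10] has a barrier intensity per incident power of $4.6\times10^{11}\,\mathrm{m^{-2}}$ at 770 nm. It was calculated by Fresnel diffraction for a pupil of radius 1 mm at a distance of 1 mm. In that model, the paraxial aperture parameter is the ratio of these lengths, 1, rather than the quoted geometric value $\sin\theta=0.7$. The corresponding Airy intensity is $I_A/P=5.30\times10^{12}\,\mathrm{m^{-2}}$, giving the ratio 0.087. That work considers straight escape paths, which cannot give a lower barrier than Eq. (3).

The Gaussian CR beam has depth $0.133I_0$ [8]. Any focus that the aperture can form has $I_0\le I_A$, so Eq. (16) is a gain of at least 20%. For a definite comparison, let $L=(\pi w_0\mathrm{NA}/\lambda)^2$. The formulas of Ref. [8] translate into

$$
D=0.266/L,\qquad h_v=0.383^2/L^2,\qquad h_b=2/L^3 .
$$

Transmission of 99% of the power requires $L=2.30$. The resulting entries in Table IV are nominal, since they neglect diffraction at the aperture. On this basis, $\mathbf f_*$ is more than 38% deeper at equal power, and it reaches the same $\bar\omega$ with 55% of the power.

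For the vortex plus $\pi$ disk with power fraction $p$ in the vortex, one finds $h_v=p/9$ and $h_b=(1-p)/4$. The best choice is $p=2/3$, which gives $\bar\omega/\bar\omega_{\max}=(16/27)^{1/6}$.

As an example, take the $^{87}$Rb tweezers of Ref. [8], with $P=10$ mW, $\lambda=759$ nm, and $w_0=1\,\mu$m. The aperture for 99% transmission is $\mathrm{NA}=0.37$. In the paraxial approximation, $\mathbf f_*$ raises the depth from $k_B\times0.91$ mK to more than $k_B\times1.25$ mK, and $\bar\omega/2\pi$ from 60 to 81 kHz. The radial frequency rises from 98 to 171 kHz, while the axial frequency falls from 22 to 18 kHz. If the two components are instead weighted to preserve the original axial frequency, the radial frequency is still 1.5 times the CR value.

## VII. CONCLUSIONS

We have derived the exact limit on the mean trapping frequency of a dark focus for any single-sided circular aperture, together with fields that attain it. In the paraxial regime, the beam of Eq. (12) attains this limit and is provably deeper than every bottle beam made by radial shaping alone and than the standard vortex-plus-disk pattern. Its depth exceeds 88% of the best possible value under rotational and mirror symmetry. Like the CR trap, it needs one input beam and has no intrinsic conversion loss.

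The exact maximum depth remains open. It lies between 0.16 and 0.18 with these symmetries and between 0.16 and 0.25 without them. The depth bounds are paraxial and refer to the total power, so they do not limit the power per site in arrays whose traps share walls. Vector and tensor light shifts, as well as imperfections of the optics, would have to be assessed for a particular experiment.

## REFERENCES

[1] R. Grimm, M. Weidemüller, and Yu. B. Ovchinnikov, Adv. At. Mol. Opt. Phys. **42**, 95 (2000).

[2] R. Ozeri, L. Khaykovich, and N. Davidson, Phys. Rev. A **59**, R1750 (1999).

[3] J. Arlt and M. J. Padgett, Opt. Lett. **25**, 191 (2000).

[4] L. Isenhower *et al.*, Opt. Lett. **34**, 1159 (2009).

[5] G. Li, S. Zhang, L. Isenhower, K. Maller, and M. Saffman, Opt. Lett. **37**, 851 (2012).

[6] D. Barredo *et al.*, Phys. Rev. Lett. **124**, 023201 (2020).

[7] M. Saffman, "Neutral atom quantum computing," arXiv:2608.30783.

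[8] D. Pfeiffer, L. Lind, J. Küber, F. Schmaltz, A. Turpin, V. Ahufinger, J. Mompart, and G. Birkl, Phys. Rev. A **108**, 053320 (2023); arXiv:1705.02425.

[9] Yu. V. Loiko *et al.*, Opt. Lett. **38**, 4648 (2013).

[10] Y. Xiao *et al.*, "Efficient generation of optical bottle beams," arXiv:2105.07355.

[11] J. Keller, A. Schönle, and S. W. Hell, Opt. Express **15**, 3361 (2007).

[12] B. Harke, C. K. Ullal, J. Keller, and S. W. Hell, Nano Lett. **8**, 1309 (2008).

[13] Y. Liu *et al.*, "Point-spread-function engineering in MINFLUX: Optimality of donut and half-moon excitation patterns," arXiv:2410.03349.

[14] M. Zlabek, J. Liska, L. Jelinek, and M. Capek, "Physical bounds on optical micromanipulation: Maximal stiffness in the dipole regime," arXiv:2606.09554.

[15] E. Ayllón-García *et al.*, "Upper bound to optical forces through the multipolar control of optical beams," arXiv:2606.16426.

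[16] I. M. Bassett, Opt. Acta **33**, 279 (1986).

[17] H. P. Urbach and S. F. Pereira, arXiv:0812.3506; M. Sondermann, N. Lindlein, and G. Leuchs, arXiv:0811.2098.

[18] B. Richards and E. Wolf, Proc. R. Soc. London A **253**, 358 (1959).

[19] Z. Yu and S. Prasad, Phys. Rev. Lett. **121**, 180504 (2018).

[20] A. M. Cormack, J. Appl. Phys. **35**, 2908 (1964); B. F. Logan and L. A. Shepp, Duke Math. J. **42**, 645 (1975).

[21] B. R. Frieden, Appl. Opt. **4**, 1400 (1965).

[22] L. Marrucci, C. Manzo, and D. Paparo, Phys. Rev. Lett. **96**, 163905 (2006).

[23] A. J. Vernon, M. R. Dennis, and F. J. Rodríguez-Fortuño, "3D zeros in electromagnetic fields," arXiv:2301.03540.
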